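# Antichains by padding: short proofs of Vialard's formulas for finite multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vialard computed the ordinal width of the finite multisets over a well partial order under the embedding order. We give a short proof, based on one observation: a bad sequence of multisets that avoid a minimal element becomes an antichain when it is padded with enough copies of that element. We also give short direct proofs of Vialard's formulas for the height and width of the Dershowitz–Manna ordering.

## 1. Results and earlier work

A sequence $x_1,x_2,\dots$ in a poset is *bad* if $x_i\not\le x_j$ whenever $i<j$. A *well partial order* (wpo) is a poset with no infinite bad sequence. Its *maximal order type* $o$, *height* $h$ and *width* $w$ are the ranks of the trees of finite bad, strictly decreasing, and pairwise incomparable sequences, respectively [6]. We write $\perp$ for incomparability, and $X_{\not\ge x}$, $X_{<x}$, $X_{\perp x}$ for the sets of elements in the indicated relation to $x$.

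Let $M(X)$ be the set of finite multisets over $X$, viewed as finitely supported functions $X\to\mathbb N$ and written additively. We identify $x$ with its singleton multiset, write $|m|$ for the size of $m$, and put $m\setminus n=\max(m-n,0)$. There are two classical orders on $M(X)$.

- In the *multiset embedding* $M^\diamond(X)$, we have $m\le_\diamond n$ if some injection sends each occurrence in $m$ to a greater or equal occurrence in $n$.
- In the *multiset ordering* $M^r(X)$ of [11], we have $m\le_r n$ if each element of $m\setminus n$ is below some element of $n\setminus m$.

Both are wpos when $X$ is, by Higman's lemma.

Put $\beta'=\beta+1$ if $\beta$ is an $\varepsilon$-number plus a finite ordinal, and $\beta'=\beta$ otherwise. For $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$ in Cantor normal form, put $\widehat\alpha=\omega^{\alpha_1'}+\dots+\omega^{\alpha_k'}$. Weiermann's formula [7, 8] states that, for every wpo $X$,

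$$o(M^\diamond(X))=\omega^{\widehat{o(X)}}. \tag{W}$$

The main theorem, Theorem 2.1 of [1], is the corresponding formula for the width. In it, $\gamma-1=\gamma$ for infinite $\gamma$, and $0-1=0$.

**Theorem 1 (Vialard).** *For every wpo $X$, $\;w(M^\diamond(X))=\omega^{\widehat{o(X)}-1}$.*

The other two principal results of [1] concern the multiset ordering.

**Theorem 2 (Vialard).** *For every wpo $X$, $\;h(M^r(X))=\omega^{h(X)}$.*

**Theorem 3 (Vialard).** *For every wpo $X$, $\;w(M^r(X))=\omega^{s(X)}=\omega^{o_\perp(X)}$.*

Here $s$ is the *maximal safe order type* used in [1], and $o_\perp$ is the *friendly order type* used in the conference version [2]. Both are defined in Section 5. Statement numbers and comparisons of proofs below refer to [1].

### The earlier proof

Džamonja, Schmitz and Schnoebelen [4] proved Theorem 1 when $o(X)$ is infinite and additively indecomposable. The only proof of the general case known to me is Vialard's. It has five lemmas, including a three-case transfinite induction. In addition to (W), it uses:

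- the height–width theorem of Kříž and Thomas [6];
- the formula for $h(M^\diamond(X))$ from [4];
- the Abraham–Bonnet formula for the width of a lexicographic product [9];
- a lemma on quasi-incomparable families, proved by combining game strategies [3];
- the width of $\mathbb N^k$ [3, 10].

### What is new

The contribution is the proofs.

**Theorem 1.** The new step is Lemma 4, which converts bad sequences directly into antichains. For infinite $X$ it replaces all five ingredients above, together with the induction. For finite $X$ we add an easy upper bound on $w(\mathbb N^k)$, proved on the spot. Like the earlier proof, ours starts from (W). The appendix proves (W) too, so that no work is hidden in that citation.

**Theorem 2.** We write down the rank function. This avoids both the decomposition of residuals and the theorem that a wpo contains a chain of type $h(X)$.

**Theorem 3.** A second padding formula replaces the quasi-incomparable families and the induction for the lower bound. An explicit set replaces the transfinite construction of a large safe subset. The covering argument for the upper bound is Vialard's, in shortened form.

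## 2. Standard facts

The definitions give $w\le o$. They also show that $o$ and $w$ do not increase when we pass to a subset or add comparabilities, and that

$$o(P)=\sup_{x\in P}\bigl(o(P_{\not\ge x})+1\bigr),\qquad w(P)=\sup_{x\in P}\bigl(w(P_{\perp x})+1\bigr).$$

We use three more facts. The symbols $\oplus$ and $\otimes$ denote the natural sum and product.

**(F1)** Let $T,T'$ be well-founded trees of finite sequences. Suppose a rule sends each $(u_1,\dots,u_n)\in T$ to some $(v_1,\dots,v_n)\in T'$, with $v_j$ depending only on $u_1,\dots,u_j$. Then $\operatorname{rank}T\le\operatorname{rank}T'$. Indeed, children go to children, so by induction no node has greater rank than its image.

**(F2)** For subsets $P,Q$ of a wpo, $w(P\cup Q)\le w(P)\oplus w(Q)$, and likewise for $o$. This follows by induction on the right-hand side, since $(P\cup Q)_{\perp x}\subseteq P_{\perp x}\cup Q$ for $x\in P$, and symmetrically for $x\in Q$. For $o$, replace $\perp$ by $\not\ge$. In particular, a finite union of sets of width $<\omega^\alpha$ has width $<\omega^\alpha$.

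**(F3)** The ordinal $o(P)$ is the largest order type of a linear extension of $P$ (de Jongh and Parikh [5]). An extension of that type is called *maximal*.

## 3. The width of the multiset embedding

**Lemma 4 (padding).** *If $a$ is a minimal element of a wpo $X$, then*
$$o\bigl(M^\diamond(X\setminus\{a\})\bigr)\le w\bigl(M^\diamond(X)\bigr).$$

*Proof.* Given a bad sequence $m_1,\dots,m_n$ in $M^\diamond(X\setminus\{a\})$, put
$$p_1=m_1,\qquad p_j=m_j+(|p_{j-1}|+1)\,a\quad(j\ge2).$$
Let $i<j$. Then $|p_j|>|p_i|$, so $p_j\not\le_\diamond p_i$. An embedding of $p_i$ into $p_j$ could not send any element of $m_i$ to a copy of $a$, because $a$ is minimal. It would therefore embed $m_i$ into $m_j$, contrary to badness. So $p_1,\dots,p_n$ is an antichain, and (F1) applies. ∎

*Proof of Theorem 1.* If $X$ is empty, both sides equal $1$. Otherwise let $a$ be the first element of a maximal linear extension of $X$.

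If $X$ is infinite, deleting $a$ does not change the type of that extension, so $o(X\setminus\{a\})=o(X)$. Lemma 4 and (W) give
$$\omega^{\widehat{o(X)}}=o\bigl(M^\diamond(X\setminus\{a\})\bigr)\le w\bigl(M^\diamond(X)\bigr)\le o\bigl(M^\diamond(X)\bigr)=\omega^{\widehat{o(X)}},$$
as required.

If $|X|=k$ is finite, Lemma 4 and (W) give $w(M^\diamond(X))\ge\omega^{k-1}$. Since $\le_\diamond$ contains the componentwise order on $M(X)=\mathbb N^k$, it remains to check that $w(\mathbb N^k)\le\omega^{k-1}$. This is clear for $k=1$. For $k>1$, every vector $v$ incomparable with a given $m$ lies in one of the finitely many hyperplanes $v_i=c$ with $c<m_i$. Each is a copy of $\mathbb N^{k-1}$. By induction and (F2), $w((\mathbb N^k)_{\perp m})<\omega^{k-1}$ for every $m$, which gives the bound. ∎

Size is also used to force incomparability in Vialard's successor step [1, Lemma 2.3], where it is traded against copies of a *greatest* element. Padding with a *minimal* element leaves the bad sequence intact, and so treats all order types at once.

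## 4. The height of the multiset ordering

The rank function of a well-founded poset $X$ is determined by $\rho(x)=\sup_{y<x}(\rho(y)+1)$. It maps $X$ onto the ordinal $h(X)$, and $X_{<x}$ onto $\rho(x)$. We use the familiar ordinal assignment from termination proofs (compare [11]), with the sum taken over occurrences:
$$\Phi(m)=\bigoplus_{x\in m}\omega^{\rho(x)}.$$

*Proof of Theorem 2.* By Cantor normal form, $\Phi$ maps $M(X)$ onto $\omega^{h(X)}$, and $M(X_{<x})$ onto $\omega^{\rho(x)}$. It suffices to show that $\Phi$ is the rank function of $M^r(X)$.

If $m<_r n$, then $n\setminus m$ is nonempty, and its largest rank exceeds every rank in $m\setminus n$. Hence $\Phi(m)<\Phi(n)$.

Given $n\ne0$, write $n=c+x$ with $x$ of least rank in $n$. For $q\in M(X_{<x})$ we have $c+q<_r n$. The values $\Phi(c+q)=\Phi(c)+\Phi(q)$ fill the nonempty interval $[\Phi(c),\Phi(n))$. Thus
$$\Phi(n)=\sup_{m<_r n}(\Phi(m)+1),$$
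and this also holds for $n=0$. ∎

## 5. The width of the multiset ordering

A *friend* of $x$ in $X$ is an element of $X$ incomparable with $x$. The friendly order type is given by the recursion
$$o_\perp(X)=\sup\{\,o_\perp(X_{\not\ge x})+1 : x\text{ has a friend in }X\,\}.$$

A subset $S\subseteq X$ is *safe* if it has a maximal linear extension $\prec$ with the following property.

> **(S)** Each $x\in S$ has a friend $x^*\in X$ such that $x^*\not\ge z$ for all $z\in S$ with $z\succeq x$.

The maximal safe order type is $s(X)=\sup\{o(S):S\text{ is safe}\}$.

Definition 3.6 of [1] asks only that, for each finite (possibly empty) set of elements $z\succ x$ of $S$, some friend of $x$ lie above none of them. This is equivalent to (S). Indeed, the set of all such $z$ has finitely many $\le$-minimal elements, and each of its members is greater than or equal to one of these.

Theorem 3 follows from the chain
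$$\omega^{s(X)}\le w(M^r(X))\le\omega^{o_\perp(X)}\le\omega^{s(X)},$$
whose three steps are the next three lemmas.

**Lemma 5 (padding).** *If $S$ is safe, then $\omega^{o(S)}\le w(M^r(X))$. Hence $\omega^{s(X)}\le w(M^r(X))$.*

*Proof.* Order $M(S)$ by comparing multiplicities at the $\prec$-largest point where they differ. This is a well-order of type $\omega^{o(S)}$. Let $m_1,\dots,m_n$ be strictly decreasing in it. For $t\ge2$, let $x_t$ be the $\prec$-largest point where $m_{t-1}$ and $m_t$ differ. Put
$$q_t=x_t^*+(m_1+\dots+m_{t-1})|_{\prec x_t},\qquad p_j=m_j+q_2+\dots+q_j,$$
where $|_{\prec x}$ denotes restriction to the points of $S$ preceding $x$. (The device of adding earlier multisets comes from [1, Lemma 3.4].) By (F1), it suffices to show that $p_i\perp p_j$ for $i<j$.

Choose $t$ with $i<t\le j$ so that $x=x_t$ is $\prec$-largest. Then $m_i$ and $m_j$ agree at all points $\succ x$, and $m_j(x)<m_i(x)$. Consider the integer-valued function
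$$d=p_j-p_i=m_j-m_i+q_{i+1}+\dots+q_j.$$

By (S) and the choice of $x$, none of $q_{i+1},\dots,q_j$ contains an element $\ge x$. So $d(x)<0$, and $d(z)=0$ for all $z>x$. Hence $p_i\not\le_r p_j$.

On the other hand, $q_t$ contains $x^*+m_i|_{\prec x}$. So $d(x^*)>0$, and $d$ is negative only at $x$. Since $x^*\perp x$, we get $p_j\not\le_r p_i$. ∎

**Lemma 6.** $w(M^r(X))\le\omega^{o_\perp(X)}$.

*Proof* (after [1, Lemma 3.3]). We use induction on $o_\perp(X)$. Fix $m$, and let $n\perp m$. Choose $x\in m\setminus n$ below no element of $n\setminus m$, and $y\in n\setminus m$ below no element of $m\setminus n$. These two differences have disjoint supports. Therefore $y$ is a friend of $x$, and
$$n\in c+M(X_{\not\ge x}),\qquad\text{where } c=\min(m,n).$$
As $n$ varies, only finitely many pairs $(c,x)$ occur. Each of the corresponding sets $c+M(X_{\not\ge x})$ is a copy of $M^r(X_{\not\ge x})$, and by induction has width $<\omega^{o_\perp(X)}$. By (F2), $w(M^r(X)_{\perp m})<\omega^{o_\perp(X)}$. This holds for every $m$, which proves the lemma. ∎

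**Lemma 7.** *The supremum defining $s(X)$ is attained, and $o_\perp(X)\le s(X)$.*

*Proof.* Let $Y$ be the set of elements that have a friend. Write $o(Y)=\lambda+k$, with $\lambda$ zero or a limit and $k$ finite. Every safe set lies in $Y$, so $s(X)\le\lambda+k$. As in [1], attainment follows once we find a safe set $S$ with $o(S)=\lambda$.

Fix a maximal linear extension $\prec$ of $Y$, and let $x^*$ be the $\prec$-first friend of $x\in Y$. For $x,z\in Y$,
$$z<x^*\ \Longrightarrow\ z<x. \tag{1}$$
Indeed, $z$ precedes $x^*$, so it is comparable with $x$, and $x\le z$ would give $x<x^*$.

Let $I$ be the initial segment of $(Y,\prec)$ of type $\lambda$, and put
$$R=\{x^*:x\in Y,\ x\prec x^*\},\qquad S=I\setminus R.$$
If $x\preceq z$ in $S$ and $z\le x^*$, then (1) forces $z=x^*$. This puts $z$ in $R$, which is impossible. So (S) holds.

Next, $R$ contains no infinite run of consecutive elements of $(Y,\prec)$. Suppose $x_0^*\prec x_1^*\prec\cdots$ were such a run, with $x_i\prec x_i^*$. Every element of $R$ has an earlier friend, and no $x_i$ does. Hence every $x_i$ precedes the whole run, and
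$$x_{i+1}\prec x_i^*\prec x_{i+1}^*.$$
Thus $x_i^*$ is not a friend of $x_{i+1}$, which gives $x_{i+1}<x_i^*$. By (1), $x_{i+1}<x_i$ for all $i$, contradicting well-foundedness.

So $S$ keeps infinitely many points of each of the successive blocks of type $\omega$ that make up $I$. Therefore $(S,\prec)$ has type $\lambda$. Any linear extension of $I$, followed by the remaining $k$ points, is a linear extension of $Y$. Hence $o(I)+k\le\lambda+k$, and $o(S)\le o(I)\le\lambda$. So $\prec$ is maximal on $S$, and $S$ is safe with $o(S)=\lambda$. This proves attainment for every wpo.

Finally, let $x$ have a friend in $X$. Take a safe subset $S'$ of $X_{\not\ge x}$ with $o(S')=s(X_{\not\ge x})$, and append $x$ to the extension witnessing its safety. The result is a linear extension of $S'\cup\{x\}$ of type $o(S')+1$, which is maximal by (F2). It satisfies (S) in $X$, since the friends already chosen lie in $X_{\not\ge x}$. Thus $s(X)\ge s(X_{\not\ge x})+1$, and $o_\perp(X)\le s(X)$ follows by induction on $o(X)$. ∎

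This completes the proof of Theorem 3.

## Appendix. A proof of Weiermann's formula

This appendix is for completeness only. The result is from [7, 8], and no novelty is claimed for the method. Besides Section 2, we use the formula $o(P\times Q)=o(P)\otimes o(Q)$ of de Jongh and Parikh [5].

First, for each $\xi\le o(X)$ there is a downward closed $A\subseteq X$ with $o(A)=\xi$. To see this, choose a downward closed $A$ with $o(A)\ge\xi$ and $o(A)$ least. If $o(A)>\xi$, some $A_{\not\ge x}$ contradicts that choice.

Write $\mu(X)=o(M^\diamond(X))$ and $F(\alpha)=\omega^{\widehat\alpha}$. The map $\beta\mapsto\beta'$ is strictly increasing, and hence so is $F$. We prove $\mu(X)=F(\alpha)$ by induction on $\alpha=o(X)$. The cases $\alpha=0,1$ are immediate.

**Case 1: the Cantor normal form of $\alpha$ has at least two terms.** Cut it into two nonempty parts, so that $\alpha=\beta+\gamma=\beta\oplus\gamma$ with $\beta,\gamma<\alpha$. Then
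$$F(\alpha)=F(\beta)\cdot F(\gamma)=F(\beta)\otimes F(\gamma).$$
Choose a downward closed $A$ with $o(A)=\beta$, and put $B=X\setminus A$. By (F3) and (F2), $\beta+o(B)\le\alpha\le\beta\oplus o(B)$, so $o(B)=\gamma$.

On $M(X)=M(A)\times M(B)$, the embedding order contains the product order. It is contained in the lexicographic order that compares the $B$-parts first. Indeed, an embedding maps the $B$-part into the $B$-part, and if these parts are equal it must also map the $A$-part into the $A$-part. Hence
$$\mu(A)\cdot\mu(B)\le\mu(X)\le\mu(A)\otimes\mu(B).$$
By induction, both ends equal $F(\alpha)$.

**Case 2: $\alpha=\omega^\beta$ with $\beta>0$.** Here $F(\alpha)=\omega^{\omega^{\beta'}}$ exceeds $\alpha$, and the ordinals below it are closed under $\oplus$ and $\otimes$.

*Upper bound.* If $m\not\le_\diamond n$, then for some $x\in m$ fewer than $|m|$ occurrences in $n$ are $\ge x$; otherwise $m$ would embed greedily. So $M^\diamond(X)_{\not\ge m}$ is covered by the images of the finitely many addition maps
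$$M^\diamond(X_{\not\ge x})\times X^j\longrightarrow M^\diamond(X)\qquad(x\in m,\ j<|m|).$$
These maps preserve order, so bad sequences in an image lift to the domain. By induction and the product formula, each image has maximal order type $<F(\alpha)$. By (F2), so does their union. Hence $\mu(X)\le F(\alpha)$.

*Lower bound.* Passing to subsets of $X$ gives $\mu(X)\ge\sup_{\xi<\alpha}F(\xi)$. There are three possibilities for $\beta$.

- If $\beta=\delta+1$, then $\beta'=\delta'+1$. The values $\xi=\omega^\delta\cdot j$ for $j<\omega$ show that the supremum is $F(\alpha)$.
- If $\beta$ is a limit but not an $\varepsilon$-number, then $F(\alpha)=\omega^\alpha$. Since $F(\xi)\ge\omega^\xi$, the supremum is again $F(\alpha)$.
- If $\beta$ is an $\varepsilon$-number, then $\alpha=\beta$ and $F(\alpha)=\alpha^\omega$. Extend the order of $X$ to a well-order of type $\alpha$, and write the multisets of size $j$ as nondecreasing $j$-tuples. Their lexicographic order, comparing first entries first, extends $\le_\diamond$. It has type $\alpha^j$, because every nonempty final segment of $\alpha$ has type $\alpha$. Hence $\mu(X)\ge\sup_j\alpha^j=F(\alpha)$. ∎
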